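\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{dfn*}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
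\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\mpr}[1]{\langle #1\rangle}

\begin{document}

\title[Semi-homogeneous presentations on abelian surfaces]
{Semi-homogeneous presentations and Mukai's conjecture\\ on arbitrary abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yanagida and Yoshioka showed that, on an abelian surface of Picard number one, a numerical equation governs the presentations of a general stable sheaf by two semi-homogeneous sheaves. We prove their existence criterion for every abelian surface and every polarization, and we determine all the presentations. In higher Picard number there are infinitely many, apart from five explicit cases. Mukai's rule of taking a solution of minimal rank fails in this generality, and we prove a corrected rule. We also show that every coherent sheaf on an abelian surface is resolved by three semi-homogeneous vector bundles. This length is optimal for a very general stable sheaf whenever the numerical equation has no solution.
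\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest semi-stable sheaves on an abelian surface $X$ are the \emph{semi-homogeneous sheaves} of Mukai \cite{M1}. The subject of this paper is how other sheaves are assembled from them. The shortest possible description is the following one, studied in \cite{M2,YY1}.

\begin{dfn*}[{Definition \ref{dfn:pres}}]
A \emph{semi-homogeneous presentation} of a sheaf $E$ is an exact sequence
\[
0\to E\to E_1\to E_2\to 0\quad\text{or}\quad 0\to E_1\to E_2\to E\to 0
\]
in which $E_i$ is semi-homogeneous with Mukai vector $\ell_iv_i$, the $v_i$ are positive, primitive and isotropic, $\mpr{v_1,v_2}=-1$ and $(\ell_1-1)(\ell_2-1)=0$.
\end{dfn*}

An expression $v=\pm(\ell_2v_2-\ell_1v_1)$ with these numerical properties is called a \emph{numerical solution} of $v$. Let $M_X^H(v)$ be the moduli space of stable sheaves. For $\NS(X)=\bbZ H$, Yanagida and Yoshioka \cite[Theorem 3.6]{YY1} proved that a general member of $M_X^H(v)$ has exactly one presentation if $v$ has one numerical solution, and exactly one of each kind if $v$ has more. Our first result has no hypothesis on $X$ or on $H$.

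\begin{thm*}[{Theorems \ref{thm:main} and \ref{thm:count}}]
Let $X$ be an abelian surface of Picard number $\rho$, $H$ an ample divisor, and $v$ a Mukai vector with $\ell:=\mpr{v^2}/2>0$ and $M_X^H(v)\ne\emptyset$.
\begin{enumerate}
\item A general member of $M_X^H(v)$ has a semi-homogeneous presentation if and only if $v$ has a numerical solution, if and only if $\mpr{v,w}=1$ for some isotropic Mukai vector $w$.
\item Suppose that this holds and that $\rho\ge2$. Then a very general member has infinitely many presentations, unless $\NS(X)\cong U(d)$ with $d\ell\le3$. In that case it has exactly $1$, $2$ or $4$ presentations according as $d\ell=1$, $2$ or $3$.
\end{enumerate}
\end{thm*}

The proof is given in \S\,\ref{sec:chambers}. It identifies the presentations with certain faces of a convex polyhedron in the hyperbolic space of $v^\perp$.

Which solution gives a presentation? For a numerical solution $s=(v_1,v_2,\ell_1,\ell_2)$, let $\frakM^+(s)$ be the space of simple complexes $[E_1\xrightarrow{f}E_2]$ with $E_i$ as above. Mukai proposed the following answer, which was proved for $\rho=1$ in \cite[Theorem 5.2]{YY1}.

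\begin{conj*}[{\cite{M2}, as formulated for $\rho=1$ in \cite[Conjecture 5.1]{YY1}}]
Let $s$ be a numerical solution minimizing $\rk(v_i)$, where $\ell_i=\ell$. Then:
\begin{enumerate}
\item[(M1)] for a general member of $\frakM^+(s)$, the map $f$ is surjective or injective;
\item[(M2)] its kernel or cokernel is stable;
\item[(M3)] a general member of $M_X^H(v)$ has a presentation of type $s$.
\end{enumerate}
\end{conj*}

In \S\,\ref{sec:mukai} we decide these assertions for all $\rho$. We refine the rank to a \emph{height}, in order to break ties. We also introduce a sign condition on numerical solutions, called \emph{$H$-admissibility}, which is vacuous for $\rho=1$.

\begin{thm*}[{Theorem \ref{thm:mukai}, Example \ref{eg:counter}}]
On every abelian surface, (M1)--(M3) hold for any solution whose height is minimal among the $H$-admissible ones. For a solution whose height is minimal among all solutions, (M1) holds, and if $\rk(v)>0$ then (M2) and (M3) hold for a suitable polarization. For a given polarization, (M2) and (M3) can fail for every solution of minimal rank.
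\end{thm*}

If there is no numerical solution, two semi-homogeneous sheaves do not suffice, whatever their Mukai vectors are (Proposition \ref{prop:necessary}). In \S\,\ref{sec:three} we show that one further term removes all hypotheses.

\begin{thm*}[{Theorem \ref{thm:three}}]
Every coherent sheaf $E$ on an abelian surface has a resolution
$0\to E_1\to E_2\to E_3\to E\to0$
by semi-homogeneous vector bundles.
\end{thm*}

The final \S\,\ref{sec:arith} concerns the solvability of the numerical equation. If $\rho\ge3$ or $X$ is not simple, it reduces to a coprimality condition (Theorem \ref{thm:gcd}).

We rely on the wall-crossing theory developed after \cite{YY1}. Totally semi-stable walls were classified by Minamide, Yanagida and Yoshioka \cite{MYY2}, and related to numerical solutions in \cite{YY2}. Their description in the positive cone of $v^\perp$ is due to Yoshioka \cite{Y3}. He also proved, for $\ell\ge3$, that an isotropic $w$ with $\mpr{v,w}=1$ exists exactly when the moduli space is birational to some $\Pic^0(Y)\times\Hilb^\ell(Y)$. In higher Picard number, the exact triangles attached to these walls are used in \cite{CNY,Y4} to study cohomology and the preservation of stability. Such a triangle may be an extension of two sheaves rather than a presentation. What we add is the determination of the walls that give presentations, with their existence, their number and their ranks. For resolutions of the ideal sheaf of a point by semi-homogeneous bundles, see \cite{Ro,It}.

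\begin{nota}
We work over $\bbC$. Throughout, $X$ is an abelian surface, $\rho$ its Picard number, $H$ an ample divisor, and $\bfD(X)$ the bounded derived category. The derived dual of $E$ is $E^\vee$. Stability of sheaves is meant in the sense of Gieseker and Simpson. \emph{General} refers to a dense open subset, and \emph{very general} to a countable intersection of such subsets. $U(d)$ is the lattice with Gram matrix $\left[\begin{smallmatrix}0&d\\d&0\end{smallmatrix}\right]$, $d>0$, and $U=U(1)$. Statements of \cite{YY1} are numbered as in its version of June 2009.
\end{nota}

\section{Preliminaries}

\subsection{Mukai lattice and moduli spaces}

Let $\Lambda:=\bbZ\oplus\NS(X)\oplus\bbZ$ with the pairing
\[
\mpr{(r,c,a),(r',c',a')}=(c\cdot c')-ra'-r'a,
\]
which has signature $(2,\rho)$. The Mukai vector $v(E)\in\Lambda$ is the Chern character of $E$. We put $\varrho:=(0,0,1)$. A vector $(r,c,a)$ is \emph{positive} if $r>0$, or $r=0$ and $c\neq0$ is effective, or $r=c=0$ and $a>0$. Its slope $\mu$ is $(c\cdot H)/r$, or $+\infty$ if $r=0$. If $y\ne0$ is isotropic, then one of $\pm y$ is positive. Recall that $X$ is not simple if and only if $\NS(X)$ contains a non-zero isotropic class.

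The moduli space $M_X^H(v)$ of stable sheaves is smooth of pure dimension $\mpr{v^2}+2$ \cite{M4}. It is non-empty if $v$ is positive and primitive, $\mpr{v^2}>0$, and $H$ is general with respect to $v$ \cite{Y1}.

\subsection{Semi-homogeneous sheaves and Fourier-Mukai transforms}

A sheaf is semi-homogeneous if and only if it is semi-stable with isotropic Mukai vector. This condition does not depend on $H$. Every positive isotropic vector occurs, and semi-homogeneous sheaves of positive rank are locally free. For this and the next two facts see \cite{M1}, \cite{Or}, \cite[\S\,4]{Y2} and \cite{MYY1}.

\begin{fact}\label{fact:ext}
Let $E$ and $F$ be semi-homogeneous sheaves.
\begin{enumerate}
\item If $\mpr{v(E),v(F)}>0$, then $\Ext^i(E,F)=0$ for $i\ne1$.
\item If $\mpr{v(E),v(F)}<0$, then $\mu(E)\ne\mu(F)$. If moreover $\mu(E)<\mu(F)$, then $\Ext^i(E,F)=0$ for $i\ne0$ and $\Ext^i(F,E)=0$ for $i\ne2$.
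\end{enumerate}
\end{fact}

\begin{fact}\label{fact:fmt}
\begin{enumerate}
\item Let $v_0$ be positive, primitive and isotropic. Then $Y=M_X^H(v_0)$ is an abelian surface, and $\bfD(X)$ is equivalent to a twisted derived category of $Y$. Semi-homogeneous sheaves with Mukai vector $mv_0$ correspond to twisted sheaves of length $m$. The twist is trivial if $\mpr{v_0,\Lambda}=\bbZ$.
\item An equivalence between the derived categories of two abelian surfaces sends each semi-homogeneous sheaf to a shift of a semi-homogeneous sheaf.
\end{enumerate}
\end{fact}

\subsection{Stability conditions}

For $(\beta,\omega)\in\NS(X)_\bbR\times\Amp(X)_\bbR$, let $\sigma_{\beta,\omega}$ be Bridgeland's stability condition with central charge $Z=\mpr{e^{\beta+i\omega},\cdot}$ \cite{Br}. All skyscraper sheaves are stable of phase $1$. By a stability condition we always mean one of these. Objects with a fixed Mukai vector are considered up to even shifts.

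\begin{fact}\label{fact:stab}
Let $v$ be primitive with $\mpr{v^2}>0$.
\begin{enumerate}
\item Equivalences between abelian surfaces preserve this class of stability conditions, up to the action of $\widetilde{\mathrm{GL}}{}^+(2,\bbR)$. The derived dual sends $\sigma_{\beta,\omega}$-stable objects to $\sigma_{-\beta,\omega}$-stable objects.
\item Stability is open in $\sigma$ and in families of objects. There is a locally finite set of \emph{Bridgeland walls}, each of the form $\{Z(y)\in\bbR Z(v)\}$ with $y\in\Lambda\setminus\bbQ v$, with the following property. For $\sigma$ off these walls, the $\sigma$-stable objects with Mukai vector $v$ form a smooth irreducible projective variety $M_\sigma(v)$ of dimension $\mpr{v^2}+2$, which is locally constant in $\sigma$.
\item If a Bridgeland wall is not defined by an isotropic $y$ with $\mpr{v,y}=1$, then any two moduli spaces adjacent along it have a common member.
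\item Let $v$ be positive, and let $\beta\in\bbQ H$ satisfy $((c_1(v)-\rk(v)\beta)\cdot H)>0$. For $t\gg0$, all members of $M_X^H(v)$ are $\sigma_{\beta,tH}$-stable.
\end{enumerate}
\end{fact}

For (1) see \cite[\S\,15]{Br} and \cite[\S\,3]{YY2}. For (2) see \cite{Br,To,MYY1} and the summary in \cite{Y3}. Statement (3) is \cite[Theorem 5.3.5]{MYY2}, recalled in this form in \cite{CNY,Y4}. For (4) see \cite[\S\,14]{Br}, \cite{To} and \cite{MYY2}.

\section{Semi-homogeneous presentations}

From here to the end of \S\,\ref{sec:mukai}, we fix a Mukai vector $v$ with $\ell:=\mpr{v^2}/2>0$ and $M_X^H(v)\ne\emptyset$. We put $r:=\rk(v)$.

\subsection{Definitions and basic properties}

\begin{dfn}[{\cite[Definition 3.1]{YY1}}]\label{dfn:pres}
A \emph{numerical solution} of $v$ is a tuple $s=(v_1,v_2,\ell_1,\ell_2)$ of positive primitive isotropic vectors $v_i$ and positive integers $\ell_i$ such that, for some $\ep=\pm1$,
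\[
v=\ep(\ell_2v_2-\ell_1v_1),\quad \mpr{v_1,v_2}=-1,\quad(\ell_1-1)(\ell_2-1)=0,\quad\mu(v_1)<\mu(v_2).
\]
Let $E_i$ denote semi-homogeneous sheaves with $v(E_i)=\ell_iv_i$. A \emph{presentation of type $s$} of a sheaf $E$ is an exact sequence $0\to E\to E_1\to E_2\to0$ if $\ep=-1$ (a \emph{kernel presentation}), and $0\to E_1\to E_2\to E\to0$ if $\ep=1$ (a \emph{cokernel presentation}).
\end{dfn}

Note that $\{\ell_1,\ell_2\}=\{1,\ell\}$. We say that $s$ is \emph{realized} if a general member of $M_X^H(v)$ has a presentation of type $s$. Put
\[
\calI(v):=\{w\in\Lambda\mid\mpr{w^2}=0,\ \mpr{v,w}=1\}.
\]
For $w\in\calI(v)$ we always write $u:=v-\ell w$, so that $\mpr{u^2}=0$ and $\mpr{u,w}=1$. At least one of $w,u$ is positive. If both are, we say that $w$ is \emph{of extension type}. Otherwise $v=\ell w+u$ is a numerical solution, after ordering the terms by Fact \ref{fact:ext} (2). Every numerical solution arises in this way from a unique $w$, except that $w$ and $u$ may be interchanged if $\ell=1$.

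The following argument is that of \cite[Lemma 3.5]{YY1}.

\begin{lem}\label{lem:unique}
Two presentations of $E$ of the same type are isomorphic.
\end{lem}

\begin{proof}
Let their terms be $E_i$ and $E_i'$. By Fact \ref{fact:ext}, $\Hom(E_2,E_1')=\Ext^1(E_2,E_1')=0$. Hence the identity of $E$ extends uniquely to a morphism from the first exact sequence to the second. By symmetry and uniqueness, this morphism is an isomorphism.
\end{proof}

The numerical conditions in Definition \ref{dfn:pres} are forced.

\begin{prop}\label{prop:necessary}
Let $E\in M_X^H(v)$ be very general. If $E$ is the kernel of a surjection, or the cokernel of an injection, $f\colon E_1\to E_2$ of semi-homogeneous sheaves, then this is a presentation in the sense of Definition \ref{dfn:pres}.
\end{prop}

\begin{proof}
Write $v(E_i)=\ell_iv_i$ with $v_i$ positive and primitive, and put $m:=-\mpr{v_1,v_2}$. Then $\ell=m\ell_1\ell_2$, so $m>0$. As $f\neq0$, Fact \ref{fact:ext} gives $\mu(v_1)<\mu(v_2)$, $\dim\Hom(E_1,E_2)=\ell$ and $\Hom(E_2,E_1)=0$.

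The variety of commuting pairs of $n\times n$ matrices has dimension $n^2+n$. Thus the stack of twisted sheaves of length $n$ on a smooth surface has dimension $n$. By Fact \ref{fact:fmt} (1), the stack of triples $(E_1,E_2,f)$ with the given invariants has dimension $\ell_1+\ell_2+\ell$. A triple presenting a stable sheaf has only scalar automorphisms, because $\Hom(E_2,E_1)=0$. So the stable sheaves obtained form a constructible set of dimension at most $\ell_1+\ell_2+\ell+1$.

There are countably many choices of invariants. For a very general $E$ the last number is therefore at least $2\ell+2$, that is,
$(m-1)\ell_1\ell_2+(\ell_1-1)(\ell_2-1)\le0$. Both summands must vanish.
\end{proof}

\subsection{Numerical criterion and the number of presentations}

\begin{thm}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Some numerical solution of $v$ is realized.
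\item[(b)] A general member of $M_X^H(v)$ is the kernel of a surjection, or the cokernel of an injection, of semi-homogeneous sheaves.
\item[(c)] $v$ has a numerical solution.
\item[(d)] $\calI(v)\ne\emptyset$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:count}
Assume that $\rho\ge2$ and $\calI(v)\neq\emptyset$. The presentations of a very general member of $M_X^H(v)$ correspond bijectively to the realized solutions, and these are counted as follows.
\begin{enumerate}
\item Let $\rho\ge3$, or let $X$ be simple. Then there are infinitely many cokernel presentations. There is no kernel presentation if $r=0$. There is exactly one if $v=e^D(1,0,-\ell)$ or $v=e^D(\ell,0,-1)$ with $D\in\NS(X)$. In all other cases there are infinitely many.
\item Let $\rho=2$ and let $X$ be non-simple. If $\NS(X)\cong U(d)$ with $d\ell\le3$, there are exactly $2^{d\ell-1}$ presentations. Otherwise there are infinitely many.
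\end{enumerate}
\end{thm}

Both theorems are proved in \S\S\,\ref{subsec:proof}.

\section{Chambers and moduli of simple complexes}\label{sec:chambers}

Until \S\S\,\ref{subsec:proof} we assume $\calI(v)\ne\emptyset$. In particular $v$ is primitive.

\subsection{Walls in the hyperbolic space}

As in \cite{Y3}, we attach to a stability condition $\sigma$ the vector $\xi(\sigma)\in v^\perp_\bbR$ given by
\[
\mpr{\xi(\sigma),y}=\operatorname{Im}\bigl(Z(y)\overline{Z(v)}\bigr).
\]
The real and imaginary parts of $e^{\beta+i\omega}$ span a positive plane in $\Lambda_\bbR$, and every positive plane occurs exactly once. The vector $\xi(\sigma)$ spans the intersection of this plane with $v^\perp_\bbR$. Hence $\xi$ takes values in one component of the positive cone of $v^\perp_\bbR$. Let $\bbH$ be the set of rays of this component. It is a hyperbolic space of dimension $\rho$, and $\xi$ maps onto $\bbH$ with connected fibers. The Bridgeland walls are the preimages of a locally finite set of hyperplanes. We denote the sphere at infinity of $\bbH$ by $S$.

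\begin{dfn}
A \emph{wall} is a hyperplane $W_w:=w^\perp\cap\bbH$ with $w\in\calI(v)$. A \emph{chamber} is a connected component of the complement of the walls. A \emph{face} of a chamber is a wall meeting its closure in $\bbH$.
\end{dfn}

The vector $n_w:=(v-2\ell w)/\sqrt{2\ell}\in v^\perp_\bbR$ is normal to $W_w$, and
\begin{equation}\label{eq:normal}
\mpr{n_w^2}=-1,\qquad\mpr{n_w,n_{w'}}=2\ell\mpr{w,w'}-1.
\end{equation}
Two vectors $w\ne w'$ define the same wall exactly when $\ell=1$ and $w'=u$. So each wall is either an \emph{extension wall}, defined by a vector of extension type, or the wall of a unique numerical solution.

\begin{lem}[{cf.\ \cite{Y3}}]\label{lem:disjoint}
The set of walls is locally finite. Let $W_w\ne W_{w'}$.
\begin{enumerate}
\item These walls are disjoint, and their distance $\gamma$ satisfies $\cosh\gamma=|2\ell\mpr{w,w'}-1|$.
\item If they have a common point at infinity, then $X$ is not simple.
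\item For $x\in W_w$ and $x'\in W_{w'}$, the numbers $\mpr{x,w'}\mpr{x',w}$ and $2\ell\mpr{w,w'}-1$ have the same sign.
\end{enumerate}
\end{lem}

\begin{proof}
Local finiteness holds because the $v-2\ell w$ are lattice vectors of fixed square. By \eqref{eq:normal} we have $|\mpr{n_w,n_{w'}}|\ge1$, which gives (1).

In (2) equality holds. Then either $\mpr{w,w'}=0$, or $\ell=1$ and $\mpr{u,w'}=0$. So $\Lambda=U\oplus\NS(X)$ contains a totally isotropic plane, and $\NS(X)$ is isotropic by Witt's theorem.

In (3), by disjointness we may take for $x'$ the projection $x+\mpr{x,n_{w'}}n_{w'}$ of $x$. Then $\mpr{x',n_w}=\mpr{x,n_{w'}}\mpr{n_w,n_{w'}}$, and the claim follows.
\end{proof}

Consequently each wall is a face of exactly two chambers. It is a face of $C$ if and only if no other wall separates it from $C$.

For $w\in\calI(v)$, Fact \ref{fact:fmt} (1) gives an abelian surface $Y$ and an equivalence $\Phi_w\colon\bfD(X)\to\bfD(Y)$. After a shift and a twist by a line bundle, we have
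\begin{equation}\label{eq:Phi}
\Phi_w(w)=(0,0,-1),\quad\Phi_w(u)=(1,0,0),\quad\Phi_w(v)=(1,0,-\ell).
\end{equation}

\begin{lem}\label{lem:side}
Let $E$ be an object with $v(E)=v$. The points $\xi(\sigma)$ for which $E$ is $\sigma$-stable all lie in one chamber.
\end{lem}

\begin{proof}
Fix $w\in\calI(v)$ and put $F:=\Phi_w(E)$. Let $J$ be the set of integers $j$ such that $\Hom(\bbC_y,F[j])\ne0$ for some $y\in Y$. If $J$ had only one element, $F$ would be a shift of a vector bundle, necessarily of rank one. This contradicts $\ell>0$, so $|J|\ge2$.

Suppose that $E$ is $\sigma$-stable. Let $\psi$ be the phase of $F$ minus the common phase of the $\bbC_y$, both for $\Phi_w(\sigma)$. Stability and Serre duality give $0<\psi+j<2$ for all $j\in J$. Hence $\psi\notin\bbZ$, and $\lfloor\psi\rfloor=-\min J$ does not depend on $\sigma$. Since $\mpr{\xi(\sigma),w}$ is a positive multiple of $\sin\pi\psi$, it is non-zero and its sign does not depend on $\sigma$.
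\end{proof}

If such a $\sigma$ exists, we say that $E$ \emph{belongs to} this chamber. A \emph{full family} is a family of pairwise non-isomorphic objects with Mukai vector $v$, parametrized by a smooth irreducible variety of dimension $2\ell+2$. Two full families are \emph{generically equal} if dense open subsets of them parametrize the same objects.

\begin{lem}\label{lem:full}
Two full families, each having a member which belongs to the chamber $C$, are generically equal.
\end{lem}

\begin{proof}
By openness of stability, a dense open subset of either family maps injectively to some $M_\sigma(v)$, where $\xi(\sigma)\in C$ and $\sigma$ is off the Bridgeland walls. This map is an open immersion, since both varieties are smooth of the same dimension. As $\xi^{-1}(C)$ is connected, two such $\sigma$ are joined by a path in it that crosses finitely many Bridgeland walls, one at a time. Fact \ref{fact:stab} (3) applies at each crossing. By irreducibility, consecutive moduli spaces are generically equal.
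\end{proof}

\subsection{The chamber of a polarization}

Take $\beta$ as in Fact \ref{fact:stab} (4). By Lemma \ref{lem:side}, the points $\xi(\sigma_{\beta,tH})$ with $t\gg0$ lie in one chamber $C_H$, and all members of $M_X^H(v)$ belong to it. There is a universal family on $M_X^H(v)$, because $\mpr{v,\Lambda}=\bbZ$. Applying Lemma \ref{lem:full} to the components, we see that $M_X^H(v)$ is irreducible. So it is a full family.

Write $\chi(ye^{nH-\beta})=a_yn^2+d_yn+c_y$. Then $d_v>0$, and
\begin{equation}\label{eq:ray}
\mpr{\xi(\sigma_{\beta,tH}),y}=t^3(a_vd_y-a_yd_v)+t(c_yd_v-c_vd_y).
\end{equation}
Let $\bbH_\pm\subset\bbH$ and $S_\pm\subset S$ be defined by $\pm\mpr{x,\varrho}>0$. By \eqref{eq:ray},
\begin{equation}\label{eq:h}
C_H\cap\bbH_+\ne\emptyset,\qquad h:=(0,rH,(c_1(v)\cdot H))\text{ is a limit of points of }C_H.
\end{equation}

Suppose first that $r=0$. Then $h$ is the point $\varrho\in S$, and $S_+=S\setminus\{\varrho\}$. The extension walls are those with $\rk(w)=0$, that is, those having $\varrho$ as a point at infinity. Every numerical solution has $\ep=1$. Indeed, $\ell_1\rk(v_1)=\ell_2\rk(v_2)$ and $\mu(v_1)<\mu(v_2)$, so $\ell_2v_2-\ell_1v_1$ has positive degree.

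Suppose next that $r>0$. We use the coordinates
\[
x(\eta,\tau):=e^{c_1(v)/r}(-\tau r,\eta,-\tau\ell/r),\qquad\eta\in\NS(X)_\bbR,\ \tau\in\bbR,
\]
on $v^\perp_\bbR$. Then $\bbH$ is given by the conditions that $\eta$ is ample and $(\eta^2)>2\ell\tau^2$. The set $\bbH_\pm$ is given by $\pm\tau>0$, and $h=rx(H,0)$ lies on the hyperplane $P:=\{\tau=0\}$. For $w\in\calI(v)$ put
\[
D_w:=rc_1(w)-\rk(w)c_1(v),\qquad k_w:=2\ell\rk(w)-r=\ell\rk(w)-\rk(u).
\]
We have $w=e^{c_1(v)/r}(\rk(w),D_w/r,-\rk(u)/r^2)$. It follows that
\begin{equation}\label{eq:coord}
r\mpr{x(\eta,\tau),w}=(D_w\cdot\eta)+k_w\tau,\qquad(D_w^2)=-2\rk(w)\rk(u).
\end{equation}
If $\rk(w)$ and $\rk(u)$ are both positive, then $(D_w^2)<0$, so $W_w$ meets $P$ transversally. We call such an extension wall a \emph{crossing wall}.

For a numerical solution $s$, and for any $r\geq0$, put
\[
D(s):=\rk(v_1)c_1(v_2)-\rk(v_2)c_1(v_1).
\]
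Then $(D(s)^2)=2\rk(v_1)\rk(v_2)$ and $(D(s)\cdot H)\ge0$, so $D(s)$ is nef. In particular, the set of numerical solutions does not depend on $H$.

\begin{lem}\label{lem:position}
Let $r>0$ and let $W_w$ be a non-crossing wall. Then $k:=|k_w|\ge r$, and the distance $\theta$ from $P$ to $W_w$ satisfies $\cosh\theta=k/r$. Moreover
\begin{equation}\label{eq:position}
r\mpr{x(\eta,\tau),w}=\ep\sgn(k_w)\bigl(\ep k\tau-(D\cdot\eta)\bigr),
\end{equation}
where $\ep=\pm1$ and the nef class $D$ are as follows.
\begin{enumerate}
\item For the wall of a solution $s$, the sign $\ep$ is that of Definition \ref{dfn:pres} and $D=D(s)$. If $\ep=1$, then $k>r$ and $D$ is ample.
\item For an extension wall, $\ep=1$, $k=r$, $D\ne0$ and $(D^2)=0$.
\end{enumerate}
The chamber $C_H$ lies on the side $\ep k\tau<(D\cdot\eta)$. Finally, $P$ is a wall if and only if $v=e^{D'}(1,0,-\ell)$ or $v=e^{D'}(\ell,0,-1)$ with $D'\in\NS(X)$. In that case it is a face of $C_H$, and it is the wall of a solution with $\ep=-1$.
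\end{lem}

\begin{proof}
We have $k_w^2-r^2=-4\ell\rk(w)\rk(u)\ge0$. The unit normal $x(0,-1)/\sqrt{2\ell}$ of $P$ pairs with $n_w$ to $k_w/r$. This gives the distance.

For a solution, $(w,u)$ is $(\ep v_2,-\ep v_1)$ or $(-\ep v_1,\ep v_2)$. Accordingly $(D_w,k_w)$ is $(-D(s),\ep k)$ or $(D(s),-\ep k)$, and \eqref{eq:position} follows from \eqref{eq:coord}. We always have $\rk(v_1)>0$, and $\ep=1$ forces $\rk(v_2)>0$. This proves (1).

In (2), one of $w,u$ has rank $0$. It is not a multiple of $\varrho$, since both vectors are positive and $\mpr{w,u}>0$. So $(D_w,k_w)$ is $(rc_1(w),-r)$ or $(-\rk(w)c_1(u),r)$, and the first Chern class appearing here is non-zero, effective and isotropic. This proves (2).

The statement on the side follows from \eqref{eq:h}. Lastly, $W_w=P$ means $D=0$. This happens exactly for a solution with $v_2=\varrho$, and then $\rk(v_1)=1$ and $\ep=-1$.
\end{proof}

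\subsection{Complexes associated to a wall}

For $w\in\calI(v)$ we have two full families
\[
\frakM'_w:=\{\Phi_w^{-1}(L\otimes I_Z)\},\qquad\frakM''_w:=\{\Phi_w^{-1}((L\otimes I_Z)^\vee)\},
\]
where $(L,Z)\in\Pic^0(Y)\times\Hilb^\ell(Y)$. The next lemma is essentially contained in \cite[\S\,4]{YY1} and \cite{MYY2}.

\begin{lem}\label{lem:triangle}
\begin{enumerate}
\item The members of $\frakM_w'$ belong to one of the two chambers with face $W_w$, and those of $\frakM''_w$ belong to the other.
\item A simple object $E$ lies in $\frakM'_w$ if and only if there is an exact triangle $A\to E\to B\to A[1]$ in which $A,B$ are shifts of semi-homogeneous sheaves with $(v(A),v(B))=(\ell w,u)$. The same holds for $\frakM''_w$ with $(v(A),v(B))=(u,\ell w)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Facts \ref{fact:fmt} (2) and \ref{fact:stab} (1), we may apply $\Phi_w$ and assume $v=(1,0,-\ell)$ and $w=-\varrho$.

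(1) Now $W_w=P$ is a face of $C_H$, and $\frakM'_w=M_X^H(v)$. The dual objects are $\sigma_{-\beta,tH}$-stable for $t\gg0$. Formula \eqref{eq:ray}, with $-\beta$ in place of $\beta$, shows that $\xi(\sigma_{-\beta,tH})$ lies in $\bbH_-$ and tends to $h\in P$.

(2) By duality it is enough to treat $\frakM'_w$. The sheaf $L\otimes I_Z$ has the triangle with $A=\calO_Z[-1]$ and $B=L$.

Conversely, in such a triangle $A$ is a shift of a sheaf $T$ of length $\ell$, and $B$ is a shift of some $L\in\Pic^0(Y)$. Since $E$ is simple, the connecting morphism is non-zero. So we may assume that the triangle is $T[-1]\xrightarrow{\iota}E\to L\xrightarrow{f}T$.

Suppose that $f$ is not surjective. Then some non-zero composite $g\colon T\to\bbC_y\to T$ satisfies $gf=0$. Choose $q\colon E\to T[-1]$ with $q\iota=g[-1]$. The endomorphism $\iota q$ of $E$ is a scalar and vanishes on $H^0(E)\neq0$, so it is zero. Then $\iota\circ g[-1]=0$, so $g$ factors through $L$. This contradicts $\Hom(T,L)=0$. Hence $f$ is surjective and $E\cong L\otimes I_Z$.
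\end{proof}

In the triangle of (2) the connecting morphism is non-zero, so Fact \ref{fact:ext} determines the relative shift of $A$ and $B$. This has two consequences.
\begin{itemize}
\item[(E)] If $W_w$ is an extension wall, then all members of $\frakM'_w$ and $\frakM''_w$ are sheaves up to shift.
\item[(S)] If $W_w$ is the wall of a solution $s$, then one of the two families is, up to shift, the space $\frakM^+(s)$ of simple complexes $[E_1\to E_2]$. The members of the other family come from classes in $\Ext^2(E_2,E_1)$, and have two non-zero cohomology sheaves.
\end{itemize}

\begin{prop}\label{prop:face}
For a numerical solution $s$ the following are equivalent.
\begin{enumerate}
\item The wall of $s$ is a face of $C_H$.
\item The assertions (M1), (M2) and (M3) hold for $s$. In particular $s$ is realized.
\item At least one member of $M_X^H(v)$ has a presentation of type $s$.
\end{enumerate}
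\end{prop}

\begin{proof}
Assume (1). By Lemmas \ref{lem:full} and \ref{lem:triangle} (1), $M_X^H(v)$ is generically equal to $\frakM'_w$ or $\frakM''_w$. By (S) this family is a shift of $\frakM^+(s)$, which gives (2). Clearly (2) implies (3). A sheaf as in (3) lies in $\frakM'_w$ or $\frakM''_w$, so it belongs to a chamber with face $W_w$. By Lemma \ref{lem:side} this chamber is $C_H$.
\end{proof}

\subsection{The faces of a chamber}

Let $\rho\ge2$ and let $C$ be a chamber. For a wall $W$, its \emph{cap} is the open ball of $S$ cut off by $W$ on the side away from $C$. The caps of the faces of $C$ are pairwise disjoint, and the cap of any wall is contained in the cap of a face. We measure diameters in the ball model centered at a point of $C$. By local finiteness, only finitely many caps have diameter larger than a given positive number.

\begin{lem}\label{lem:dense}
The union of the caps of the faces of $C$ is dense in $S$.
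\end{lem}

\begin{proof}
The isometries of $\Lambda$ fixing $v$ and preserving $\bbH$ form a subgroup of finite index in $\mathrm{O}(v^\perp)$. This group acts on $\bbH$ with finite covolume \cite{BH}, so each of its orbits in $S$ is dense. It permutes the walls. Hence the union of the boundaries of all caps is dense, and the claim follows.
\end{proof}

\begin{lem}\label{lem:infinite}
Assume that $\rho\ge3$ or that $X$ is simple. If $C$ meets $\bbH_+$, then infinitely many faces of $C$ have their closed cap in $S_+$. The same holds for $\bbH_-$ and $S_-$.
\end{lem}

\begin{proof}
Suppose that there are only finitely many such faces. Since the diameters tend to $0$, the closed caps of the faces then form a locally finite family on $S_+$. By Lemma \ref{lem:dense} they cover $S_+$.

By Lemma \ref{lem:disjoint}, two of these closed caps share at most one point, and none if $X$ is simple. The set $\Sigma$ of shared points is therefore closed and discrete in $S_+$, and it is empty if $\rho=2$. As $S_+$ is homeomorphic to $\bbR^{\rho-1}$, the space $S_+\setminus\Sigma$ is connected. It is partitioned into a locally finite family of closed sets, so it lies in a single closed cap. Taking convex hulls, we see that $\bbH_+$ lies in the corresponding closed half-space. This half-space is disjoint from $C$, a contradiction. The proof for $S_-$ is the same.
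\end{proof}

\begin{lem}\label{lem:polygon}
Assume that $\rho=2$ and that $X$ is not simple. If $\NS(X)\cong U(d)$ with $d\ell=1$, $2$ or $3$, then $C$ is an ideal polygon with $3$, $4$ or $6$ sides respectively. Otherwise $C$ has infinitely many faces.
\end{lem}

\begin{proof}
Let $W_w$ be a face. Write $\Lambda=(\bbZ v+\bbZ w)\oplus K$ as an orthogonal sum, where the first summand is isometric to $U$. The lattice $K$ is in the genus of $\NS(X)$ \cite{Ni}, and so it is isotropic. The two ends of $W_w$ are represented by primitive isotropic vectors $f,f'\in K$. Put $a:=\mpr{f,f'}>0$.

{\bf Step 1}. We construct the next face at $f$.

The isotropic vectors of $f^\perp=\bbZ v+\bbZ w+\bbZ f$ that pair to $1$ with $v$ are the $w+jf$, together with the $u+jf$ if $\ell=1$. So the walls ending at $f$ are the $W_{w+jf}$, $j\in\bbZ$. They are the integral level sets of $\mpr{x,w}/\mpr{x,f}$. A wall separating two of them must also end at $f$. Hence one of $W_{w\pm f}$ is a face of $C$.

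Put $\delta:=v-2\ell w$. The Eichler transvection
\[
y\longmapsto y\pm\mpr{y,\delta}f\mp\mpr{y,f}\delta+\ell\mpr{y,f}f
\]
is an isometry of $\Lambda$ that fixes $v$ and $f$ and sends $w$ to $w\pm f$. So the other end of the new face is the primitive vector $f''=f'\mp a\delta+\ell af$. It satisfies $\mpr{f,f''}=a$ and $\mpr{f',f''}=\ell a^2$.

{\bf Step 2}. We decide whether the chain of faces closes up.

Repeating Step 1, we get successive ideal vertices $f_j$ of $C$ with $\mpr{f_j,f_{j+1}}=a$ and $\mpr{f_{j-1},f_{j+1}}=\ell a^2$. Identify $v^\perp_\bbR$ with $\operatorname{Sym}^2\bbR^2$ in such a way that $f_j=z_j^2$ with $z_j\in\bbR^2$, and $\mpr{z^2,z'^2}=a\det(z,z')^2$. Choose the signs so that $\det(z_j,z_{j+1})=1$.

Then $\det(z_{j-1},z_{j+1})=\pm\sqrt{\ell a}$. The sign records the cyclic order of three successive vertices, so it does not depend on $j$. Hence
\[
z_{j+1}=cz_j-z_{j-1},\qquad c^2=\ell a.
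\]
If $|c|\ge2$, the lines $\bbR z_j$ are pairwise distinct, and $C$ has infinitely many faces. If $c^2=1,2,3$, then $|c|=2\cos(\pi/n)$ with $n=3,4,6$. In this case the lines $\bbR z_j$ have period exactly $n$, and $C$ is an ideal $n$-gon.

{\bf Step 3}. We identify the lattices with $a\le3$.

In a basis containing $f$, the Gram matrix of $K$ is $\left[\begin{smallmatrix}0&d\\d&2m\end{smallmatrix}\right]$ with $d>0$, and $a=d^2/\gcd(d,m)$. If $d\mid m$, then $K\cong U(d)$ and $a=d$. Otherwise $a\ge2d\ge4$. Since $U(d)$ is alone in its genus, $K\cong U(d)$ if and only if $\NS(X)\cong U(d)$.
\end{proof}

\begin{lem}\label{lem:two}
If $\rho=2$, then at most two faces of $C_H$ are extension walls. If $C_H$ is an ideal polygon with finitely many sides, then exactly two are.
\end{lem}

\begin{proof}
If $r=0$, the extension walls are those ending at $\varrho$, which is a point at infinity of $C_H$. At most two faces end there, and exactly two do in the case of a polygon.

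Let $r>0$. By \eqref{eq:h}, $h$ lies in $C_H$ or on exactly one face. So $J:=\overline{C_H}\cap P$ is an interval with non-empty interior. The crossing faces correspond bijectively to the ends of $J$ that lie in $\bbH$.

By Lemma \ref{lem:position}, the other extension walls are exactly the walls in $\bbH_+$ sharing a point at infinity with $P$. If such a wall is a face, then by convexity this point is an end of $J$. At an ideal end of $J$, at most one face contained in $\bbH_+$ ends, and exactly one does in the case of a polygon. As $J$ has two ends, the claim follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:count}}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma \ref{lem:unique} and Proposition \ref{prop:face}, the presentations of a very general member correspond to the realized solutions. These correspond in turn to the faces of $C_H$ that are not extension walls. Statement (2) now follows from Lemmas \ref{lem:polygon} and \ref{lem:two}.

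For (1), consider a wall whose closed cap lies in $S_\pm$. Its closure misses $\overline P$ if $r>0$, and misses $\varrho$ if $r=0$. So it is the wall of a solution with $\ep=\pm1$. Since $C_H$ meets $\bbH_+$, Lemma \ref{lem:infinite} gives infinitely many cokernel presentations.

If $r>0$ and $P$ is not a wall, then $C_H$ contains points of $P$ near $h$, so it meets $\bbH_-$. This gives infinitely many kernel presentations. If $P$ is a wall, then it is a face, and it separates $C_H$ from all other walls with $\ep=-1$. If $r=0$, no solution has $\ep=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are clear, and (b)$\Rightarrow$(c) is Proposition \ref{prop:necessary}. Assume (d). If $\rho\ge2$, then (a) follows from Theorem \ref{thm:count}. If $\rho=1$, positive isotropic vectors pair non-positively, so there are no extension walls. Then any face of $C_H$ gives (a) by Proposition \ref{prop:face}.
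\end{proof}

\section{The conjecture of Mukai}\label{sec:mukai}

In this section we assume that $v$ has a numerical solution.

\subsection{Admissibility and height}

\begin{dfn}
For $w\in\calI(v)$, put $e(w):=1$ or $-1$ according as $\chi(we^{nH})/\chi(ve^{nH})$ decreases or increases for large $n$. A numerical solution $s$, given by $w\in\calI(v)$, is \emph{$H$-admissible} if
\[
e(w)e(w')\bigl(2\ell\mpr{w,w'}-1\bigr)>0\quad\text{for all }w'\in\calI(v)\text{ of extension type}.
\]
The \emph{rank} of $s$ is $\min\{\rk(v_i)\mid\ell_i=\ell\}$. The \emph{height} of $s$ is the pair consisting of its rank and $(D(s)\cdot H)$. Heights lie in $\bbZ_{\ge0}^2$, which we order lexicographically.
\end{dfn}

\begin{lem}\label{lem:adm}
The sign $e(w)$ is well defined and equals the sign of $\mpr{\cdot,w}$ on $C_H$. A solution is $H$-admissible if and only if no extension wall separates its wall from $C_H$.
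\end{lem}

\begin{proof}
Use the notation of \eqref{eq:ray}. After a translation of $n$, the negative of the derivative of the ratio has the sign of
\[
(a_vd_w-a_wd_v)n^2+2(a_vc_w-a_wc_v)n+(c_wd_v-c_vd_w).
\]
If the first coefficient vanishes, the second is $2a_v/d_v\ge0$ times the third. So for large $n$ this has the sign of \eqref{eq:ray} for large $t$. This proves the first claim.

By Lemma \ref{lem:disjoint} (3), the product in the definition is negative exactly when one of $W_w$, $W_{w'}$ separates the other from $C_H$. It remains to show that the wall $W_w$ of a solution never separates an extension wall from $C_H$.

Let $B$ be the open half-space bounded by $W_w$ away from $C_H$. If $r=0$, then $\varrho\notin\overline B$, while every extension wall reaches $\varrho$. If $r>0$ and $\ep=-1$, then $B\subset\bbH_-$, while every extension wall meets $\bbH_+$. If $r>0$ and $\ep=1$, then $\overline B\cap\overline P=\emptyset$, while the closure of every extension wall meets $\overline P$.
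\end{proof}

\begin{lem}\label{lem:descent}
Suppose that a wall $W_{w'}$ separates the wall $W_w$ of a solution $s$ from $C_H$.
\begin{enumerate}
\item If $W_{w'}$ is the wall of a solution $s'$, then $s'$ has smaller height than $s$.
\item If $r>0$ and $W_{w'}$ is a non-crossing extension wall, then some solution has smaller rank than $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=0$, and use the upper half-space model with $\varrho$ at infinity. The wall of a solution is a hemisphere of radius $c/|\rk(w)|$, for a constant $c$, and $C_H$ lies outside it. Of two nested hemispheres the outer one has the larger radius. This proves (1) for $r=0$.

Let $r>0$. We use the notation of Lemma \ref{lem:position}, with primes for $w'$. If $\ell=1$, we choose $w$ and $w'$ so that $k_w,k_{w'}<0$. Then the rank of $s$ is
\[
|\rk(w)|=\frac{k+\sgn(k_w)r}{2\ell},
\]
and the same formula holds for $|\rk(w')|$. On $W_w$ we have
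\begin{equation}\label{eq:nested}
\ep k\tau=(D\cdot\eta),\qquad\ep'k'\tau>(D'\cdot\eta)\ge0.
\end{equation}
Hence $D\ne0$ and $\ep=\ep'$.

Let $\gamma$ be the distance between the two walls. Every path from $P$ to $W_w$ meets $W_{w'}$, so $\theta\ge\theta'+\gamma$. If $\theta>0$, this distance is attained by a segment. Since the two walls are disjoint, we then have $\theta'<\theta$, and also $\gamma<\theta$ unless $W_{w'}=P$.

We claim that $|\rk(w')|\le|\rk(w)|$, and that equality implies $\ep=-1$ and $(D'\cdot H)<(D\cdot H)$. There are three cases.

(a) Let $k_{w'}<0<k_w$. The inequality is strict, because $k'\le k$.

(b) Let $k_w$ and $k_{w'}$ have the same sign. The inequality follows from $\theta'\le\theta$. Equality forces $\theta=\theta'=0$, so $k=k'=r$, $(D^2)=0$ and $\ep=-1$. Now $x(D,0)$ is a point at infinity of $W_w$, and \eqref{eq:nested} gives $(D'\cdot D)\le0$. Since both classes are nef, $D'=\lambda D$ with $\lambda\ge0$. By \eqref{eq:nested} again, $\lambda<1$.

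(c) Let $k_w<0<k_{w'}$, so that $\ell\ge2$. The wall $W_{w'}$ lies on the same side of $W_w$ as $C_H$. By \eqref{eq:position}, both $\mpr{x,w'}$ for $x\in W_w$ and $\mpr{x',w}$ for $x'\in W_{w'}$ have the sign $\ep$. Lemma \ref{lem:disjoint} now gives $\cosh\gamma=2\ell\mpr{w,w'}-1\ge3$. Therefore
\[
k=r\cosh\theta\ge r\cosh\theta'\cosh\gamma\ge3k'\ge k'+2r,
\]
which is the required inequality. Equality forces $\theta'=0$ and $\theta=\gamma>0$. Then $W_{w'}=P$, so $D'=0$ and $\ep=-1$.

This proves the claim, and with it (1).

In (2) we have $\ep=\ep'=1$, so $|\rk(w')|<|\rk(w)|$. The vector $f:=rx(D',0)\in\Lambda$ is isotropic of rank $0$, and it is orthogonal to $v$ and $w'$. So $w'':=w'+jf$ lies in $\calI(v)$ for every $j\in\bbZ$. It has the same rank as $w'$, and $D_{w''}=D_{w'}+jr^2D'$. Choose $j$ so that $D_{w''}$ is a negative multiple of $D_{w'}$. Then $W_{w''}$ lies in $\bbH_-$. So it is the wall of a solution, whose rank is $|\rk(w')|$.
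\end{proof}

\subsection{The rule of minimal height}

\begin{thm}\label{thm:mukai}
\begin{enumerate}
\item Every realized solution is $H$-admissible. In particular $H$-admissible solutions exist. If $s$ has minimal height among them, then (M1), (M2) and (M3) hold for $s$.
\item Let $s$ have minimal height among all numerical solutions. Then (M1) holds for $s$. If $r>0$, then (M2) and (M3) hold after replacing $H$ by a suitable ample divisor $H'$. One can take $H'=H$ if no $w\in\calI(v)$ satisfies $0<\ell\rk(w)<r$, for instance if $0<r\le\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first two assertions follow from Proposition \ref{prop:face}, Lemma \ref{lem:adm} and Theorem \ref{thm:main}. Suppose that a wall $W'$ separates the wall of $s$ from $C_H$. By admissibility, $W'$ is the wall of a solution $s'$. Any wall separating $W'$ from $C_H$ also separates the wall of $s$ from $C_H$, so $s'$ is $H$-admissible. By Lemma \ref{lem:descent} (1) it has smaller height, a contradiction. Thus the wall of $s$ is a face of $C_H$, and Proposition \ref{prop:face} applies.

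(2) Let $W_w$ be the wall of $s$. Let $C$ be the chamber with face $W_w$ on the same side of $W_w$ as $C_H$. If $C=C_H$, Proposition \ref{prop:face} gives everything.

Otherwise some other face $W_{w'}$ of $C$ separates $C$, and hence $W_w$, from $C_H$. By Lemma \ref{lem:descent} it is an extension wall, and it is a crossing wall if $r>0$. By Lemmas \ref{lem:full} and \ref{lem:triangle}, one of $\frakM'_w,\frakM''_w$ is generically equal to one of $\frakM'_{w'},\frakM''_{w'}$. By (E) its general member is a sheaf up to shift. By (S) it is then a shift of $\frakM^+(s)$. This is (M1).

If $r>0$, then $C$ meets $P$ because it has a crossing face. So $C$ contains $x(H',0)$ for an ample divisor $H'$ that is general with respect to $v$. Then $C=C_{H'}$, and Proposition \ref{prop:face} applies to $H'$. If there is no crossing wall, the case $C\ne C_H$ does not occur.
\end{proof}

Admissibility cannot be omitted from (1).

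\begin{eg}\label{eg:counter}
Let $X$ be a product of two non-isogenous elliptic curves, with fiber classes $F_1$ and $F_2$. Put $H:=F_1+F_2$ and $v:=(7,3H,1)$, so that $\ell=2$. The rank $7$ and the degree $6$ are coprime, so $H$ is general and $M_X^H(v)\ne\emptyset$. There is a solution of rank $0$, namely
\[
v=(7,\,7F_1+3F_2,\,3)-2\,(0,\,2F_1,\,1).
\]
We claim that no $H$-stable sheaf has a presentation whose type has rank $0$.

The vectors $w_j:=(2,F_j,0)$ lie in $\calI(v)$, and $D_{w_1}=F_1-6F_2$, $D_{w_2}=F_2-6F_1$. We have
\[
(D_{w_j}\cdot H)=-5,\qquad(D_{w_1}\cdot F_2)=(D_{w_2}\cdot F_1)=1.
\]
Let $s$ be any solution of rank $0$. Then $D(s)$ is isotropic, and it is non-zero because $r\notin\{1,\ell\}$. So the wall of $s$ ends at $x(F_1,0)$ or at $x(F_2,0)$. By \eqref{eq:coord}, it is separated from $C_H$ by $W_{w_2}$ or by $W_{w_1}$. The claim follows from Proposition \ref{prop:face}. Thus (M2) and (M3) fail for every solution of minimal rank.
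\end{eg}

\begin{rmk}
Ties in the rank have to be broken already for $\rho=1$. Let $(H^2)=2$ and $v=(2,0,-1)$. The solutions $v=2(1,0,0)-(0,0,1)$ and $v=(4,2H,1)-2(1,H,1)$ both have the minimal rank $1$. The wall of the first is $P$, and it separates the wall of the second from $C_H$.
\end{rmk}

\section{Resolutions with three terms}\label{sec:three}

The next proof applies a variant of the classical Bourbaki sequence on the dual surface.

\begin{thm}\label{thm:three}
Let $X$ be an abelian surface and $E\ne0$ a coherent sheaf on $X$. Then there is an exact sequence
\[
0\to E_1\to E_2\to E_3\to E\to0
\]
in which each $E_i$ is a semi-homogeneous vector bundle or zero. One can take $E_2$ to be simple, and $E_3$ to be a direct sum of copies of a simple bundle.
\end{thm}

\begin{proof}
The statement is invariant under tensoring with line bundles. So we may assume that $H^i(E\otimes L)=0$ for all $i>0$ and all $L\in\Pic^0(X)$. The transform of $E$ by the Poincar\'e bundle is then a vector bundle $F$ on $\widehat X$, of some rank $m\ge1$. Let $\Psi\colon\bfD(\widehat X)\to\bfD(X)$ be the transform by the dual of the Poincar\'e bundle, and let $\Psi^i$ denote its cohomology sheaves. By \cite{M3} we have $\Psi(F)\cong E[-2]$.

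Choose an ample line bundle $N$ on $\widehat X$ such that $F\otimes N$ is globally generated. Take a general homomorphism
\[
\varphi\colon(N^{-1})^{\oplus(m+1)}\to F.
\]
The $m\times(m+1)$ matrices of rank less than $m$ have codimension $2$. Hence the cokernel $T$ of $\varphi$ has finite length. The kernel $K$ is reflexive of rank one, so it is a line bundle. Taking determinants gives $K^{-1}\cong N\otimes\det(F\otimes N)$, which is ample.

Therefore $\Psi(K)$ and $\Psi(N^{-1})$ are simple vector bundles placed in degree $2$, and $\Psi(T)$ is a vector bundle placed in degree $0$. All three bundles are semi-homogeneous by Fact \ref{fact:fmt} (2).

Let $G$ be the image of $\varphi$. The sequence $0\to G\to F\to T\to0$ gives $\Psi^1(G)\cong\Psi^0(T)$ and $\Psi^2(G)\cong E$. The sequence $0\to K\to(N^{-1})^{\oplus(m+1)}\to G\to0$ then gives
\[
0\to\Psi^0(T)\to\Psi^2(K)\to\Psi^2(N^{-1})^{\oplus(m+1)}\to E\to0.\qedhere
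\]
\end{proof}

Together with Proposition \ref{prop:necessary} and Theorem \ref{thm:main}, this gives the optimal length for every Mukai vector.

\begin{cor}
Let $\mpr{v^2}>0$ and let $E\in M_X^H(v)$ be very general. The least number of terms of a complex of semi-homogeneous sheaves quasi-isomorphic to $E$ is $2$ if $v$ has a numerical solution, and $3$ otherwise.
\end{cor}

\section{The numerical equation and birational type of the moduli}\label{sec:arith}

For $\rho=1$, the numerical equation is a representation problem for binary quadratic forms \cite[\S\,8]{YY1}. In higher Picard number it is usually much simpler. We use the following consequence of strong approximation.

\begin{fact}[{\cite[Chapter 9, Theorem 1.5]{Ca}}]\label{fact:approx}
Let $L$ be a non-degenerate indefinite lattice of rank at least $4$, and let $n\ne0$ be an integer. For each prime $p$, let $\delta_p\in L\otimes\bbZ_p$ have square $n$. Then $L$ contains vectors of square $n$ that are arbitrarily close to $\delta_p$ for all $p$ in a given finite set.
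\end{fact}

\begin{thm}\label{thm:gcd}
Assume that $\rho\ge3$ or that $X$ is not simple. Let $v=(r,c,a)$ satisfy $\ell=\mpr{v^2}/2>0$ and $M_X^H(v)\ne\emptyset$. Then a general member of $M_X^H(v)$ has a semi-homogeneous presentation if and only if
\begin{equation}\label{eq:gcd}
\gcd\bigl(r,\ (c\cdot\NS(X)),\ a\bigr)=1.
\end{equation}
In that case $M_X^H(v)$ is birational to $\Pic^0(Y)\times\Hilb^\ell(Y)$ for a Fourier-Mukai partner $Y$ of $X$.
\end{thm}

\begin{proof}
Condition \eqref{eq:gcd} says that $\mpr{v,\Lambda}=\bbZ$. By Theorem \ref{thm:main} it is necessary, and we must show that it implies $\calI(v)\ne\emptyset$. The isotropic vectors $\varrho$ and $e^D$, $D\in\NS(X)$, generate $\Lambda$. So for each prime $p$ there is an isotropic $y_p\in\Lambda$ with $p\nmid\mpr{v,y_p}$.

Let $\rho\ge3$. The vector $\delta_p:=v-2\ell y_p/\mpr{v,y_p}$ lies in $v^\perp\otimes\bbZ_p$ and has square $-2\ell$. By Fact \ref{fact:approx} there is $\delta\in v^\perp$ of square $-2\ell$ with $\delta\equiv\delta_p$ modulo $2\ell$ for all $p\mid2\ell$. Then $(v-\delta)/2\ell$ lies in $\calI(v)$.

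Let $\rho=2$ and let $X$ be non-simple, so that $\Lambda_\bbQ\cong(U\oplus U)_\bbQ$. Put $N:=2\ell\det\Lambda$. By weak approximation on the quadric of isotropic lines, there is a primitive isotropic $y\in\Lambda$ that is proportional to $y_p$ modulo $p$ for all $p\mid N$. Choose a primitive totally isotropic sublattice $\Pi$ of rank $2$ containing $y$.

If $p\mid N$, then $p\nmid\mpr{v,y}$. If $p\nmid N$, then $\Pi/p\Pi$ is its own orthogonal complement in $\Lambda/p\Lambda$. It does not contain $v$, since $p\nmid\mpr{v^2}$. So no prime divides all of $\mpr{v,\Pi}$, and $\Pi$ contains an element of $\calI(v)$.

The last assertion follows by applying Lemmas \ref{lem:full} and \ref{lem:triangle} to any face of $C_H$.
\end{proof}

\begin{rmk}
Condition \eqref{eq:gcd} is not sufficient for all simple surfaces with $\rho\le2$. Let $\NS(X)$ be $\bbZ$ or $\bbZ[\frac{1+\sqrt5}2]$, with $(D^2)=2N(D)$, where $N$ is the norm of $\bbQ(\sqrt5)$. Take $v=(2,0,-5)$.

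An element $(r',D,a')$ of $\calI(v)$ would satisfy $5r'-2a'=1$ and $r'a'=N(D)$. So $r'$ and $a'$ would be non-zero and coprime, with $a'\equiv2\pmod5$. Primes congruent to $\pm2$ modulo $5$ are inert, so they divide $N(D)$, and hence $a'$, to an even power. This gives $a'\equiv\pm1\pmod5$, a contradiction.
\end{rmk}

\begin{thebibliography}{MYY2}

\bibitem[BH]{BH}
A.~Borel, Harish-Chandra,
\emph{Arithmetic subgroups of algebraic groups},
Ann. of Math. {\bf 75} (1962), 485--535.

\bibitem[Br]{Br}
T.~Bridgeland,
\emph{Stability conditions on K3 surfaces},
Duke Math. J. {\bf 141} (2008), 241--291.

\bibitem[Ca]{Ca}
J.~W.~S.~Cassels,
\emph{Rational quadratic forms},
Academic Press, 1978.

\bibitem[CNY]{CNY}
I.~Coskun, H.~Nuer, K.~Yoshioka,
\emph{Weak Brill-Noether on abelian surfaces},
arXiv:2408.06095.

\bibitem[It]{It}
A.~Ito,
\emph{Remarks on basepoint-freeness thresholds of polarized abelian surfaces},
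arXiv:2605.19353.

\bibitem[MYY1]{MYY1}
H.~Minamide, S.~Yanagida, K.~Yoshioka,
\emph{Some moduli spaces of Bridgeland's stability conditions},
Int. Math. Res. Not. (2014); arXiv:1111.6187.

\bibitem[MYY2]{MYY2}
H.~Minamide, S.~Yanagida, K.~Yoshioka,
\emph{The wall-crossing behavior for Bridgeland's stability conditions on abelian and K3 surfaces},
J. Reine Angew. Math. {\bf 735} (2018), 1--107.

\bibitem[M1]{M1}
S.~Mukai,
\emph{Semi-homogeneous vector bundles on an abelian variety},
J. Math. Kyoto Univ. {\bf 18} (1978), 239--272.

\bibitem[M2]{M2}
S.~Mukai,
\emph{On classification of vector bundles on abelian surfaces} (in Japanese),
RIMS K\^oky\^uroku {\bf 409} (1980), 103--127.

\bibitem[M3]{M3}
S.~Mukai,
\emph{Duality between $D(X)$ and $D(\widehat X)$ with its application to Picard sheaves},
Nagoya Math. J. {\bf 81} (1981), 153--175.

\bibitem[M4]{M4}
S.~Mukai,
\emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface},
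Invent. Math. {\bf 77} (1984), 101--116.

\bibitem[Ni]{Ni}
V.~V.~Nikulin,
\emph{Integral symmetric bilinear forms and some of their applications},
Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem[Or]{Or}
D.~Orlov,
\emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them},
Izv. Math. {\bf 66} (2002), 569--594.

\bibitem[Ro]{Ro}
A.~Rojas,
\emph{The basepoint-freeness threshold of a complex abelian surface},
Selecta Math. {\bf 28} (2022).

\bibitem[To]{To}
Y.~Toda,
\emph{Moduli stacks and invariants of semistable objects on K3 surfaces},
Adv. Math. {\bf 217} (2008), 2736--2781.

\bibitem[YY1]{YY1}
S.~Yanagida, K.~Yoshioka,
\emph{Semi-homogeneous sheaves, Fourier-Mukai transforms and moduli of stable sheaves on abelian surfaces},
J. Reine Angew. Math. {\bf 684} (2013); arXiv:0906.4603.

\bibitem[YY2]{YY2}
S.~Yanagida, K.~Yoshioka,
\emph{Bridgeland's stabilities on abelian surfaces},
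Math. Z. {\bf 276} (2014); arXiv:1203.0884.

\bibitem[Y1]{Y1}
K.~Yoshioka,
\emph{Moduli spaces of stable sheaves on abelian surfaces},
Math. Ann. {\bf 321} (2001), 817--884.

\bibitem[Y2]{Y2}
K.~Yoshioka,
\emph{Fourier-Mukai transform on abelian surfaces},
Math. Ann. {\bf 345} (2009), 493--524.

\bibitem[Y3]{Y3}
K.~Yoshioka,
\emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface},
Adv. Stud. Pure Math. {\bf 69} (2016); arXiv:1206.4838.

\bibitem[Y4]{Y4}
K.~Yoshioka,
\emph{Preservation of stability under the Fourier-Mukai transform whose kernel is the Poincar\'e line bundle},
arXiv:2506.17567.

\end{thebibliography}
\end{document}
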